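\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\hh}{\hat{h}}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Maximal levels in the iterated Galois groups of $x^d+c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $x^d+c$ be an eventually stable polynomial with infinite critical orbit over a number field containing the $d$th roots of unity. We prove, without the $abc$ conjecture, that for each $r$ its iterated Galois group is maximal at all but finitely many levels having at most $r$ distinct prime factors. This applies to $x^2+c$ for every integer $c\neq 0,-1,-2$. The main step is a finiteness theorem for $\ell$th powers among products of boundedly many terms of the orbit of $0$, which we obtain from a descent along the preimage tree and an auxiliary function in several variables. The finite index conjecture, which asks for maximality at all large levels, remains open.
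\end{abstract}

\subjclass[2020]{Primary: 37P05; Secondary: 11R32, 11D41, 11J68}

\maketitle
\tableofcontents

\section{Introduction}

Serre's open image theorem for elliptic curves has a conjectural analogue in arithmetic dynamics, in which torsion points are replaced by the roots of the iterates of a polynomial. For $x^2+c$ with infinite critical orbit, the Galois group of all the iterates is expected to have finite index in the automorphism group of the binary tree; see the survey \cite{Jones-survey}. For integers $c$ such that all iterates are irreducible, this follows from the $abc$ conjecture \cite{GNT}, and also from the Hall--Lang conjecture \cite{Hindes}.

Unconditional results on the whole group have come from congruences. Building on Odoni's work \cite{Odoni}, Stoll \cite{Stoll1992} showed that the group is as large as possible for integers $c$ satisfying conditions on their sign and their class modulo $4$. Li \cite{Li2020, Li2021} found further families, and Stoll \cite{Stoll2026} has recently extended these results to half of the rational parameters outside a certain interval. The other classes are out of reach of these arguments, apart from thin families. The best known example is $x^2+3$, where the index is at least $2$ and is not known to be finite \cite[\S 2.1]{Jones-survey}.

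In this paper we approach the problem one level at a time by Diophantine approximation, which requires no congruence condition and works over any number field.

Let $K$ be a number field and $f\in K[x]$. We write $f^n$ for the $n$th iterate of $f$, $K_n$ for its splitting field over $K$, and
\begin{equation*}
  c_n=f^n(0).
\end{equation*}
A prime $\fp$ of $K$ is a \emph{primitive divisor} of $c_n$ if $v_\fp(c_n)>0$ and $v_\fp(c_m)=0$ for $1\le m<n$. The polynomial $f$ is \emph{eventually stable} if the number of irreducible factors of $f^n$ over $K$ is bounded. If $f=x^d+c$ and $K$ contains the group $\mu_d$ of $d$th roots of unity, we call the level $n$ \emph{maximal} when
\begin{equation*}
  \Gal(K_n/K_{n-1})\cong(\Z/d\Z)^{d^{n-1}}.
\end{equation*}
The iterated Galois group has finite index in the infinite wreath power of $\Z/d\Z$ exactly when all large levels are maximal \cite[\S 2]{BDGHT}. We write $\omega(n)$ for the number of distinct prime factors of $n$.

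\begin{theorem}
\label{main-levels}
Let $f=x^d+c\in K[x]$ with $d\ge 2$, suppose that $0$ has infinite orbit under $f$, and let $r\ge 1$.
\begin{enumerate}
\item Let $\ell$ be a prime number. For all but finitely many $n$ with $\omega(n)\le r$, the term $c_n$ has a primitive divisor $\fp$ such that $\ell\nmid v_\fp(c_n)$.
\item If $\mu_d\subset K$ and $f$ is eventually stable, then all but finitely many levels $n$ with $\omega(n)\le r$ are maximal.
\end{enumerate}
\end{theorem}

The existence of primitive divisors in such sequences is well studied \cite{Rice, Krieger}; the difficulty is to control their multiplicity. When $n$ is prime, the non-primitive part of $c_n$ is bounded, and the question becomes one about points on finitely many curves. This is the source of the infinitely many maximal levels in \cite{Jones-density} and \cite{HJM}. For composite $n$, already for $n=2p$ or $n=2^k$, the curves vary with $n$. We know of no earlier unconditional result in the literature that treats such levels for an arbitrary parameter.

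We deduce Theorem~\ref{main-levels} from the following statement, in which $0$ need not be a critical point.

\begin{theorem}
\label{main-products}
Let $f\in K[x]$ have degree $d\ge 2$. Suppose that $0$ has infinite orbit and that every iterate of $f$ is separable. Let $\alpha\in K$ satisfy $f^w(\alpha)=0$ for some $w\ge 0$; for example, $\alpha=0$. Fix a prime number $\ell$, an integer $r\ge1$ and a finite set $S$ of primes of $K$. Then there are only finitely many sets $I$ of at most $r$ positive integers for which there exist integers $e_m$, none divisible by $\ell$, with
\begin{equation}
\label{relation}
  v_\fp\Big(\prod_{m\in I}(c_m-\alpha)^{e_m}\Big)\equiv 0 \pmod{\ell}\qquad\text{for all }\fp\notin S.
\end{equation}
\end{theorem}

In particular, only finitely many products of at most $r$ distinct terms $c_m$ are $\ell$th powers, and so are only finitely many ratios $c_n/c_m$ with $m<n$. Ostafe, Pottmeyer and Shparlinski \cite{OPS} study powers among ratios of two terms as the orbit varies. They treat consecutive terms unconditionally, and arbitrary pairs of terms under the $abc$ conjecture. Theorem~\ref{main-products} concerns a single orbit, and puts no restriction on the gaps between the indices.

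\begin{remark}
Our results fall short of the finite index conjecture. They show that if it fails for a polynomial as in Theorem~\ref{main-levels}(2), then $\omega(n)\to\infty$ along the levels that are not maximal. The finite exceptional sets are not determined effectively.
\end{remark}

\begin{corollary}
\label{coro-integers}
Let $K=\Q$ and $f=x^2+c$, where $c\neq 0,-1,-2$ is an integer. For each $r$, all but finitely many levels $n$ with $\omega(n)\le r$ are maximal. For $f=x^2+3$, all but finitely many squarefree levels are also maximal.
\end{corollary}

The proof of Theorem~\ref{main-products} starts from the factorization of $c_m-\alpha$ into the numbers $c_{m-j}-\beta$, where $f^j(\beta)=\alpha$. A given prime can divide these factors for only one value of $\beta$, whatever $m$ is. Thus one relation \eqref{relation} yields $d^j$ relations, each of which says that a certain number is an $\ell$th power up to a factor from a finite set. By comparing two solutions, we remove these factors.

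We are left with many algebraic power series in a fixed number of variables, all of which take values in $K$ at one point near the origin. The coordinates of this point have heights of very different sizes. If $j$ is large in terms of $r$, then Siegel's lemma and Roth's lemma show that this cannot happen.

\section{Acknowledgements}

Several ingredients are taken from earlier work. The M\"obius products of Section~\ref{sec-levels} go back to Odoni \cite{Odoni} and Stoll \cite{Stoll1992}. Lemmas~\ref{rigid} and~\ref{criterion} are versions of standard facts found in \cite{Stoll1992, Jones-density, HJM, BDGHT}, and we include proofs for convenience. The auxiliary function of Section~\ref{sec-radicals} follows the method of Siegel and Bombieri for values of $G$-functions \cite{Bombieri-G}, here in several variables. Using one large solution to exclude a much larger one is Thue's idea; see \cite{Bombieri-TSD}.

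\section{Proof of Theorem~\ref{main-levels}}
\label{sec-levels}

In this section $f=x^d+c$ and $0$ has infinite orbit. We use Theorem~\ref{main-products} and Lemma~\ref{descent}, whose proofs come later and do not depend on this section.

\begin{lemma}
\label{rigid}
Every iterate of $f$ is separable. Moreover, let $\fp$ be a prime with $v_\fp(c)\ge 0$.
\begin{enumerate}
\item If $d,c_1,\dots,c_n$ are units at $\fp$, then $f^n$ is separable modulo $\fp$.
\item If $\fp$ is a primitive divisor of $c_\rho$, then for $m\ge1$ we have $v_\fp(c_m)=v_\fp(c_\rho)$ if $\rho\mid m$, and $v_\fp(c_m)=0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $(f^n)'=d^n\prod_{i=0}^{n-1}(f^i)^{d-1}$, and a common root of $f^n$ and $f^i$ forces $c_{n-i}=0$. This proves the first assertion, and the same argument modulo $\fp$ proves (1).

In (2), the point $0$ has exact period $\rho$ modulo $\fp$, so $\fp$ divides $c_m$ only when $\rho\mid m$. Write $f^\rho(x)=c_\rho+x^dg(x)$, where $g$ is integral at $\fp$. Then $c_{(k+1)\rho}=c_\rho+c_{k\rho}^d\,g(c_{k\rho})$, and induction on $k$ gives $v_\fp(c_{k\rho})=v_\fp(c_\rho)$.
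\end{proof}

Let $w\ge0$ and let $\alpha\in K_w$ be a root of $f^w$. For $n>w$, put
\begin{equation*}
  b_n(\alpha)=\prod_{m\mid n,\ m>w}(c_{m-w}-\alpha)^{\mu(n/m)},
\end{equation*}
where $\mu$ is the M\"obius function. No factor vanishes, because $0$ is not periodic.

\begin{lemma}
\label{mobius}
Let $\fp$ be a prime of $K_w$ with $v_\fp(c)\ge0$. If $w\ge1$, assume also that $d,c_1,\dots,c_w$ are units at $\fp$. Then
\begin{equation*}
 v_\fp(b_n(\alpha))=\begin{cases}
   v_\fp(c_{n-w}-\alpha) & \text{if $\fp$ is a primitive divisor of $c_n$},\\
   0 & \text{otherwise.}
 \end{cases}
\end{equation*}
\end{lemma}
\begin{proof}
Either $v_\fp(c_{m-w}-\alpha)=0$ for all $m>w$, or $v_\fp(c_{m-w}-\alpha)=v_\fp(c_m)$ for all $m>w$. This is trivial for $w=0$. For $w\ge1$ it is Lemma~\ref{descent} applied to the roots of $f^w$, which are distinct modulo $\fp$ by Lemma~\ref{rigid}(1).

The claim is clear in the first case, and also when $\fp$ divides no $c_m$. Otherwise $\fp$ is a primitive divisor of some $c_\rho$ with $\rho>w$, and Lemma~\ref{rigid}(2) gives
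\begin{equation*}
  v_\fp(b_n(\alpha))=v_\fp(c_\rho)\sum_{m:\ \rho\mid m\mid n}\mu(n/m).
\end{equation*}
The sum is $1$ if $\rho=n$ and $0$ otherwise.
\end{proof}

\begin{proposition}
\label{primitive}
Fix $w$, $\alpha$, $r$ and a prime number $\ell$. For all but finitely many $n$ with $\omega(n)\le r$, there is a prime $\fp\nmid d$ of $K_w$ which is a primitive divisor of $c_n$ and satisfies $\ell\nmid v_\fp(c_{n-w}-\alpha)$.
\end{proposition}
\begin{proof}
Let $S$ consist of the primes of $K_w$ which divide $d$ or are excluded in Lemma~\ref{mobius}. If $n>w$ has no prime as required, then $\ell\mid v_\fp(b_n(\alpha))$ for all $\fp\notin S$. This is a relation \eqref{relation} over $K_w$ with exponents $\pm1$, with at most $2^r$ terms, and with $\max I=n-w$. By Theorem~\ref{main-products}, it holds for only finitely many $n$.
\end{proof}

Taking $w=0$ gives part (1) of Theorem~\ref{main-levels}. For part (2) we need a criterion for maximality.

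\begin{lemma}
\label{criterion}
Assume $\mu_d\subset K$, and let $n\ge w+2$. Suppose that
\begin{enumerate}
\item any two roots of $f^{n-1}$ with the same image under $f^{n-1-w}$ are conjugate over $K$;
\item for each prime $\ell\mid d$ and each root $\alpha$ of $f^w$, there is a prime $\fp$ as in Proposition~\ref{primitive}.
\end{enumerate}
Then the level $n$ is maximal.
\end{lemma}
\begin{proof}
Let $T$ be the set of roots of $f^{n-1}$. Take $\ell$, $\alpha$ and $\fp$ as in (2), and let $\fP$ be a prime of $K_{n-1}$ above $\fp$. By Lemma~\ref{rigid}(1), $\fP$ is unramified over $\fp$ and the elements of $T$ are distinct modulo $\fP$. Since
\begin{equation*}
 c_{n-w}-\alpha=\prod_{f^{n-1-w}(\gamma)=\alpha}(c-\gamma),
\end{equation*}
some $\gamma\in T$ lying above $\alpha$ satisfies
\begin{equation}
\label{isolate}
 \ell\nmid v_\fP(c-\gamma),\qquad v_\fP(c-\gamma')=0\quad\text{for all }\gamma'\in T\setminus\{\gamma\}.
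\end{equation}
Varying $\alpha$ and using (1), we find a prime $\fP$ satisfying \eqref{isolate} for every $\gamma\in T$.

The field $K_n$ is generated over $K_{n-1}$ by the $d$th roots of the numbers $\gamma-c$. By Kummer theory, it suffices to show that these numbers define an injection
\begin{equation*}
  (\Z/d\Z)^T\longrightarrow K_{n-1}^\times/K_{n-1}^{\times d}.
\end{equation*}
If the kernel were non-zero, it would contain an element of some prime order $\ell\mid d$, say $((d/\ell)e_\gamma)_{\gamma}$. Taking valuations at the primes in \eqref{isolate} gives $\ell\mid e_\gamma$ for every $\gamma$, so this element is zero, a contradiction.
\end{proof}

Suppose now that $f$ is eventually stable. The number of Galois orbits on the roots of $f^n$ is non-decreasing and bounded, so it is constant for $n\ge w$, say. The preimage under any iterate of an orbit of roots of $f^w$ is then a single orbit, so hypothesis (1) of Lemma~\ref{criterion} holds for all $n\ge w+2$. There are finitely many pairs $(\ell,\alpha)$, so Proposition~\ref{primitive} gives hypothesis (2) for all but finitely many $n$ with $\omega(n)\le r$. This proves Theorem~\ref{main-levels}.

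\section{Descent and growth along the orbit}

In this section we prove two lemmas on the sequence $(c_n)$. The first turns one relation into many.

\begin{lemma}
\label{descent}
Let $f$ and $\alpha$ be as in Theorem~\ref{main-products}, let $j\ge1$, and suppose that $K$ contains the $d^j$ roots $\beta$ of $f^j(x)=\alpha$. Let $\fp$ be a prime such that $f$ is integral at $\fp$ with unit leading coefficient, and such that these roots are distinct modulo $\fp$. Then there is a root $\beta_\fp$ such that, for all $m>j$ and all roots $\beta$,
\begin{equation*}
 v_\fp(c_{m-j}-\beta)=\begin{cases} v_\fp(c_m-\alpha) & \text{if }\beta=\beta_\fp,\\ 0&\text{otherwise.}\end{cases}
\end{equation*}
\end{lemma}

The roots $\beta$ are distinct in $K$, since $f^j-\alpha$ divides $f^{j+w}$. Hence the lemma applies to all but finitely many $\fp$.

\begin{proof}
Up to a unit at $\fp$, we have $c_m-\alpha=\prod_\beta(c_{m-j}-\beta)$. The factors are integral at $\fp$, and at most one of them is divisible by $\fp$. It remains to show that the corresponding root does not depend on $m$.

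Suppose that $c_m\equiv c_{m'}\equiv\alpha\pmod{\fp}$ with $m,m'>j$. Then $c_{m+w}\equiv 0$, so $0$ is periodic modulo $\fp$. Thus $f$ permutes the orbit of $0$ modulo $\fp$, and $c_m\equiv c_{m'}$ implies $c_{m-j}\equiv c_{m'-j}$.
\end{proof}

For a place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value on $\Q$, and put $\epsilon_v=[K_v:\Q_v]/[K:\Q]$. The product formula reads $\sum_v\epsilon_v\log|x|_v=0$ for $x\in K^\times$, and the Weil height is $h(x)=\sum_v\epsilon_v\log^+|x|_v$. Let $V$ be the set of places at which $(c_n)$ is unbounded. The second lemma is the usual description of the canonical height.

\begin{lemma}
\label{growth}
Let $f\in K[x]$ have degree $d\ge2$, and suppose that $0$ has infinite orbit. Then $V$ is finite and non-empty, and there are numbers $\hh_v>0$ such that, for $n\ge 1$,
\begin{equation*}
 \log|c_n|_v=\hh_vd^n+O(1)\quad(v\in V),\qquad h(c_n)=\hh d^n+O(1),
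\end{equation*}
where $\hh=\sum_{v\in V}\epsilon_v\hh_v>0$.
\end{lemma}
\begin{proof}
At a finite place where $f$ is integral, $|c_n|_v\le1$ for all $n$. Thus $V$ is finite, and the places outside $V$ contribute $O(1)$ to $h(c_n)$. By Northcott's theorem, $V$ is non-empty. For $v\in V$ we have $|c_n|_v\to\infty$ and $\log|c_{n+1}|_v=d\log|c_n|_v+O(1)$. Hence $d^{-n}\log|c_n|_v$ tends to a limit $\hh_v$ with error $O(d^{-n})$. The limit is positive because $|c_n|_v$ is unbounded.
\end{proof}

\section{Proof of Theorem~\ref{main-products}}
\label{sec-products}

Suppose that infinitely many sets $I$ occur. We will contradict Theorem~\ref{radicals}, which is proved in the next section. We may enlarge $S$, and we may replace $K$ by a finite extension.

\medskip
Step 1: Grouping the indices.

We may assume $1\le e_m\le\ell-1$. Choose an infinite sequence of distinct sets $I$ with the same cardinality and the same ordered list of exponents. After passing to a subsequence, the least element of $I$ is either constant or tends to infinity, and the same holds for each difference of consecutive elements. At least one of these quantities tends to infinity.

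The elements of $I$ that stay constant contribute a fixed non-zero factor to \eqref{relation}, and we discard them by enlarging $S$. The others fall into $g\ge1$ blocks of fixed shape. That is, there are finite sets $U_1,\dots,U_g\subset\Z_{\ge0}$, each containing $0$, integers $e_{i,u}$ prime to $\ell$, and a sequence of tuples $(n_1,\dots,n_g)$ with
\begin{equation}
\label{gaps}
  n_1\to\infty,\qquad n_{i+1}-n_i\to\infty\quad(1\le i<g),
\end{equation}
such that each tuple satisfies
\begin{equation}
\label{block-relation}
  \sum_{i=1}^g\sum_{u\in U_i}e_{i,u}\,v_\fp(c_{n_i+u}-\alpha)\equiv0\pmod{\ell}\qquad\text{for all }\fp\notin S.
\end{equation}

\medskip
Step 2: Descent.

Put $t=2g$. Choose $s$ with $\ell^s\ge2(t+1)^t$, and then $j\ge1$ with $d^j>s$. Let $\beta_0,\dots,\beta_s$ be distinct roots of $f^j(x)=\alpha$. Let $B$ be the set of all roots of the equations $f^{j+u}(x)=\alpha$ with $u\in U_1\cup\dots\cup U_g$. Since $0$ is not periodic, $0\notin B$, and the equations for different $u$ have no common root. Enlarge $K$ so that it contains $B$ and $\mu_\ell$, and enlarge $S$ so that Lemma~\ref{descent} applies to every $\fp\notin S$.

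For $1\le a\le s$ and $1\le i\le g$, define integers $\nu_a(i,\beta)$ by
\begin{equation*}
  \prod_{u\in U_i}\left(\frac{f^u(1/z)-\beta_a}{f^u(1/z)-\beta_0}\right)^{e_{i,u}}=\prod_{\beta\in B}(1-\beta z)^{\nu_a(i,\beta)}.
\end{equation*}
This is possible because $f^u-\beta_a$ and $f^u-\beta_0$ have the same leading term. For $1\le b\le s$, only the factor with $u=0$ can contribute to $\nu_a(i,\beta_b)$, which therefore equals $e_{i,0}$ if $a=b$ and $0$ otherwise. So the vectors $\nu_1,\dots,\nu_s$ are linearly independent modulo $\ell$.

To a tuple in our sequence with $n_1>j$, attach the point $\xi=(1/c_{n_1-j},\dots,1/c_{n_g-j})$ and the numbers
\begin{equation*}
  A_a(\xi)=\prod_{i,\beta}(1-\beta\xi_i)^{\nu_a(i,\beta)}
  =\prod_{i=1}^g\prod_{u\in U_i}\left(\frac{c_{n_i+u-j}-\beta_a}{c_{n_i+u-j}-\beta_0}\right)^{e_{i,u}}\in K^\times .
\end{equation*}
Let $\fp\notin S$. By Lemma~\ref{descent}, $v_\fp(A_a(\xi))$ is either zero or, up to sign, the left side of \eqref{block-relation}. Hence it is divisible by $\ell$.

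\medskip
Step 3: Comparing two solutions.

The elements of $K^\times$ whose valuations outside $S$ are divisible by $\ell$ lie in finitely many classes modulo $K^{\times\ell}$, by the $S$-unit theorem and the finiteness of the class group. After passing to a subsequence, we may therefore write
\begin{equation*}
  A_a(\xi)=\delta_a\,\eta_a(\xi)^\ell,\qquad \delta_a,\ \eta_a(\xi)\in K^\times,
\end{equation*}
with $\delta_a$ independent of $\xi$. Using the binomial series, define
\begin{equation*}
  \psi_a(z_1,\dots,z_g)=\prod_{i,\beta}(1-\beta z_i)^{\nu_a(i,\beta)/\ell}.
\end{equation*}
Let $v\in V$. Along our sequence $\xi\to0$ in $K_v^g$, so $\psi_a$ eventually converges at $\xi$ to some $\psi_{a,v}(\xi)\in K_v$ whose $\ell$th power is $A_a(\xi)$. Thus $\psi_{a,v}(\xi)/\eta_a(\xi)$ is an $\ell$th root of $\delta_a$. As $V$ is finite, we may pass to a subsequence on which this root is constant for every $a$ and every $v\in V$. Any two points $\xi,\xi'$ of the sequence then satisfy
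\begin{equation}
\label{untwisted}
  \frac{\psi_{a,v}(\xi')}{\psi_{a,v}(\xi)}=\frac{\eta_a(\xi')}{\eta_a(\xi)}\qquad(1\le a\le s,\ v\in V).
\end{equation}
The right side lies in $K$ and does not depend on $v$.

The series $\theta_a(z,z')=\psi_a(z')/\psi_a(z)$ in $t=2g$ variables have exponent vectors $(-\nu_a,\nu_a)$, which are linearly independent modulo $\ell$. Let $M$ be the constant that Theorem~\ref{radicals} attaches to them. By \eqref{gaps}, we can choose a tuple $(n_i)$, and then a later tuple $(n_i')$, so that the list
\begin{equation*}
  n_1-j,\ \dots,\ n_g-j,\ n_1'-j,\ \dots,\ n_g'-j
\end{equation*}
has first term at least $M$ and all consecutive differences at least $M$. Now \eqref{untwisted} contradicts Theorem~\ref{radicals}. This proves Theorem~\ref{main-products}.

\section{Products of radicals at widely separated points}
\label{sec-radicals}

In this section $f\in K[x]$ is any polynomial of degree $d\ge 2$ under which $0$ has infinite orbit, and $V$, $\hh_v$, $\hh$ are as in Lemma~\ref{growth}. For a non-zero vector, polynomial or family of polynomials $P$ over $K$, we write $|P|_v$ for the largest absolute value of a coefficient, and $h(P)=\sum_v\epsilon_v\log|P|_v$. For a multi-index $k$ we put $|k|=\sum_i k_i$.

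We use two classical results.

\begin{lemma}[Siegel's lemma]
\label{siegel}
A non-zero system $A$ of at most $U/2$ homogeneous linear equations over $K$ in $U$ unknowns has a non-zero solution $P\in K^U$ with $h(P)\le h(A)+\log U+O_K(1)$.
\end{lemma}
\begin{proof}
See \cite[\S 2.9]{BG}.
\end{proof}

\begin{lemma}[Roth's lemma]
\label{roth}
Let $Q\in K[z_1,\dots,z_t]$ be non-zero, of degree at most $d_i$ in $z_i$, where $d_i\ge1$. Let $\xi\in K^t$ and $0<\sigma\le1/2$. Suppose that
\begin{equation*}
  d_{i+1}\le\sigma d_i\quad(1\le i<t),\qquad \min_i d_i\,h(\xi_i)\ge\sigma^{-1}\big(h(Q)+4td_1\big).
\end{equation*}
Then $Q(\xi+u)$ contains a monomial $u^k$ with $\sum_ik_i/d_i\le2t\,\sigma^{1/2^{t-1}}$.
\end{lemma}
\begin{proof}
See \cite[Lemma 6.3.7]{BG}.
\end{proof}

We also need a bound for the coefficients of a product of binomial series.

\begin{lemma}
\label{coefficients}
Let $\ell$ be a prime number, $B$ a finite set, and $\nu(i,\beta)$ integers for $1\le i\le t$ and $\beta\in B$. There are constants $C_v\ge1$, equal to $1$ for almost all $v$, with the following property. For any $\lambda(i,\beta)\in K$, the coefficient of $z^k$ in
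\begin{equation*}
  \prod_{i,\beta}\big(1-\lambda(i,\beta)z_i\big)^{\nu(i,\beta)/\ell}
\end{equation*}
has $v$-adic absolute value at most $C_v^{|k|}\prod_i\Lambda_{i,v}^{k_i}$, where $\Lambda_{i,v}=\max_\beta\max(1,|\lambda(i,\beta)|_v)$.
\end{lemma}
\begin{proof}
We have $\ell^{2n}\binom{\nu/\ell}{n}\in\Z$ for all integers $\nu$ and $n\ge 0$, so we may take $C_v=|\ell|_v^{-2}$ at the finite places. At an infinite place, the series is majorized by $\prod_i(1-\Lambda_{i,v}z_i)^{-W}$, where $W=1+\sum|\nu(i,\beta)|$. Since $\binom{W+n-1}{n}\le W^n$, we may take $C_v=W$.
\end{proof}

The next theorem is the Diophantine core of the paper.

\begin{theorem}
\label{radicals}
Let $\ell$ be a prime number with $\mu_\ell\subset K$, let $B\subset K^\times$ be finite, and let $s,t\ge1$ satisfy
\begin{equation}
\label{many}
  \ell^s\ge2(t+1)^t.
\end{equation}
Let $\nu_1,\dots,\nu_s\in\Z^{\{1,\dots,t\}\times B}$ be linearly independent modulo $\ell$, and put
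\begin{equation*}
  \theta_a(z)=\prod_{i=1}^t\prod_{\beta\in B}(1-\beta z_i)^{\nu_a(i,\beta)/\ell}\in K[[z_1,\dots,z_t]].
\end{equation*}
Then there is an integer $M$ with the following property. If
\begin{equation}
\label{separated}
  m_1\ge M,\qquad m_{i+1}-m_i\ge M\quad(1\le i<t),
\end{equation}
and $\xi=(1/c_{m_1},\dots,1/c_{m_t})$, then there is no $y\in K^s$ such that $\theta_a(\xi)=y_a$ in $K_v$ for all $a$ and all $v\in V$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{growth} and~\ref{coefficients}, if $M$ is large then the series converge near $\xi$ at every $v\in V$, and $\beta\xi_i\neq1$ for all $i$ and $\beta$. Multiplying each $\theta_a$ by a fixed power of $\prod_{i,\beta}(1-\beta z_i)$, we may assume that all $\nu_a(i,\beta)\ge0$. Then $\Phi_a=\theta_a^\ell$ is a polynomial.

Suppose that $m_1,\dots,m_t$ satisfy \eqref{separated} and that $y$ exists. In what follows, implied constants do not depend on $M$, the $m_i$ or $y$. The notation $o(\cdot)$ refers to $M\to\infty$, uniformly in the $m_i$ and $y$. Put
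\begin{equation*}
  q=\ell^s,\qquad N=d^{m_t+M},\qquad D_i=N/d^{m_i}.
\end{equation*}
By \eqref{separated} and Lemma~\ref{growth}, we have $D_t=d^M$ and
\begin{equation}
\label{sizes}
  \frac{D_{i+1}}{D_i}\le d^{-M},\qquad \max(D_1,d^{m_t})\le d^{-M}N,\qquad D_i\,h(\xi_i)=\hh N+o(N).
\end{equation}
Below, $e$ runs over $\{0,\dots,\ell-1\}^s$ and $\theta^e=\prod_a\theta_a^{e_a}$. We choose the constants $C_v$ of Lemma~\ref{coefficients} to be valid for all the exponent vectors $\sum_ae_a\nu_a$, and set $E_v=C_v\max_\beta\max(1,|\beta|_v)$. Then the coefficient of $z^k$ in $\theta^e$ has absolute value at most $E_v^{|k|}$.

\medskip
Step 1: The auxiliary function.

We look for polynomials $P_e\in K[z_1,\dots,z_t]$, of degree at most $D_i$ in $z_i$ and not all zero, such that the series
\begin{equation*}
  R(z)=\sum_eP_e(z)\,\theta^e(z)=\sum_\kappa r_\kappa z^\kappa
\end{equation*}
satisfies
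\begin{equation}
\label{vanishing}
  r_\kappa=0\qquad\text{whenever}\quad\sum_i\kappa_id^{m_i}<(t+1)N.
\end{equation}
There are $U=q\prod_i(D_i+1)$ unknowns. Each $\kappa$ in \eqref{vanishing} has $\kappa_i<(t+1)D_i$, so the number of equations is at most $(t+1)^t\prod_iD_i$. This is at most $U/2$ by \eqref{many}. The coefficients of the system are bounded at $v$ by $E_v^{t(t+1)D_1}$. Lemma~\ref{siegel} gives a solution $P=(P_e)$ with
\begin{equation}
\label{height-P}
  h(P)=O(D_1)=o(N).
\end{equation}

\medskip
Step 2: A non-zero Taylor coefficient.

Taking orders of vanishing along the divisors $\beta z_i=1$, we see that the $\Phi_a$ are independent in $K(z)^\times/K(z)^{\times\ell}$. By Kummer theory, the $\theta^e$ form a basis of a Galois extension of $K(z)$ with group $\mu_\ell^s$. Hence $R\neq0$, and its norm
\begin{equation*}
  Q=\prod_{\zeta\in\mu_\ell^s}\ \sum_eP_e\,\zeta^e\theta^e
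\end{equation*}
is non-zero. The product is unchanged when any $\theta_a$ is multiplied by an $\ell$th root of unity. So it is a fixed polynomial in the $P_e$ and the $\Phi_a$, homogeneous of degree $q$ in the $P_e$. It follows that $Q\in K[z]$, that $h(Q)=O(D_1)$, and that the degree of $Q$ in $z_i$ is at most $qD_i+O(1)\le2qD_i$ for large $M$.

By \eqref{sizes}, Lemma~\ref{roth} applies for large $M$ with $d_i=2qD_i$ and $\sigma=d^{-M/2}$. Thus $Q(\xi+u)$ contains a monomial $u^{k'}$ with $\sum_ik'_i/D_i=o(1)$.

Now put $\lambda(i,\beta)=\beta/(1-\beta\xi_i)$, and define series in $K[[u_1,\dots,u_t]]$ by
\begin{equation*}
  Y_a(u)=y_a\prod_{i,\beta}\big(1-\lambda(i,\beta)u_i\big)^{\nu_a(i,\beta)/\ell},
  \qquad R^*(u)=\sum_eP_e(\xi+u)\,Y^e(u).
\end{equation*}
Since $y_a^\ell=\Phi_a(\xi)$, we have $Y_a(u)^\ell=\Phi_a(\xi+u)$. Therefore
\begin{equation*}
  Q(\xi+u)=\prod_{\zeta\in\mu_\ell^s}\ \sum_eP_e(\xi+u)\,\zeta^eY^e(u),
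\end{equation*}
and $R^*$ divides $Q(\xi+u)$ in $K[[u]]$. So there is a multi-index $k$ with $k_i\le k'_i$ for all $i$ such that the coefficient $\Gamma\in K$ of $u^k$ in $R^*$ is non-zero. For large $M$ we have
\begin{equation}
\label{small-index}
  k_i\le D_i,\qquad \sum_ik_id^{m_i}=o(N).
\end{equation}

\medskip
Step 3: The places outside $V$.

At any place $v$, the coefficients of $P_e(\xi+u)$ are at most $|P|_v\prod_i\max(1,|\xi_i|_v)^{D_i}$ in absolute value, up to a factor $4^{tD_1}$ if $v$ is infinite. The number $\Gamma$ is a sum of at most $U$ products of such a coefficient with a coefficient of some $Y^e$. Applying Lemma~\ref{coefficients} to the $Y^e$, we get
\begin{equation*}
  \log\frac{|\Gamma|_v}{|P|_v}\le\sum_iD_i\log^+|\xi_i|_v+\ell\sum_a\log^+|y_a|_v+\sum_ik_i\log\Lambda_{i,v}+C'_vD_1,
\end{equation*}
where the constants $C'_v\ge0$ vanish for almost all $v$. Every term on the right is non-negative, so its weighted sum over $v\notin V$ is at most its weighted sum over all $v$. Moreover,
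\begin{equation*}
  \ell\,h(y_a)=h(\Phi_a(\xi))=O(d^{m_t}),\qquad
  \sum_v\epsilon_v\log\Lambda_{i,v}\le\sum_\beta h(\lambda(i,\beta))=O(d^{m_i}).
\end{equation*}
With \eqref{sizes} and \eqref{small-index}, this gives
\begin{equation}
\label{outside}
  \sum_{v\notin V}\epsilon_v\log\frac{|\Gamma|_v}{|P|_v}\le t\,\hh N+o(N).
\end{equation}

\medskip
Step 4: The places in $V$.

Let $v\in V$. The Taylor series $\theta_a(\xi+u)$ and the series $Y_a(u)$ are both $\ell$th roots of $\Phi_a(\xi+u)$ in $K_v[[u]]$. By hypothesis they have the same constant term $y_a\neq0$, so they are equal. Hence $R^*(u)=R(\xi+u)$, and in $K_v$ we have
\begin{equation*}
  \Gamma=\sum_{\kappa\ge k}r_\kappa\prod_i\binom{\kappa_i}{k_i}\xi_i^{\kappa_i-k_i}.
\end{equation*}
Since $|r_\kappa|_v\le U|P|_vE_v^{|\kappa|}$, the term indexed by $\kappa$ has absolute value at most
\begin{equation}
\label{term}
  U|P|_v\,2^{-|\kappa|}\prod_i\big(4E_v|\xi_i|_v\big)^{\kappa_i}\prod_i|\xi_i|_v^{-k_i}.
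\end{equation}
By Lemma~\ref{growth}, both $\log|\xi_i|_v$ and $\log(4E_v|\xi_i|_v)$ are of the form $-(1+o(1))\hh_vd^{m_i}$. If $r_\kappa\neq0$, then \eqref{vanishing} shows that the first product in \eqref{term} is at most $\exp(-(t+1)\hh_vN+o(N))$, uniformly in $\kappa$. The second product is $\exp(o(N))$ by \eqref{small-index}. As $\sum_\kappa2^{-|\kappa|}=2^t$ and $\log U=o(N)$, we obtain
\begin{equation}
\label{inside}
  \sum_{v\in V}\epsilon_v\log\frac{|\Gamma|_v}{|P|_v}\le-(t+1)\,\hh N+o(N).
\end{equation}

Finally, add \eqref{outside} and \eqref{inside}. Since $\Gamma\neq0$, the product formula gives
\begin{equation*}
  -h(P)\le-\hh N+o(N).
\end{equation*}
As $\hh>0$, this contradicts \eqref{height-P} when $M$ is large.
\end{proof}

\section{The remaining levels}

The levels with many prime factors are not covered by Theorem~\ref{main-levels}. Some of them can be handled by a congruence, as the following proof shows.

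\begin{proof}[Proof of Corollary~\ref{coro-integers}]
For integers $c\neq0,-1,-2$ we have $c_n\to\infty$. Hamblen, Jones and Madhu \cite{HJM} prove that $x^d+c$ is eventually stable over a number field whenever $c\ne0$ and $v_\fp(c)>0$ for some prime $\fp$. This covers $|c|\ge2$, and all iterates of $x^2+1$ are irreducible by \cite{Stoll1992}. The first assertion now follows from Theorem~\ref{main-levels}.

Let $c=3$. By the first assertion, it suffices to show that every squarefree level $n$ with $\omega(n)\ge3$ is maximal. Modulo $11$, the sequence $c_1,c_2,\dots$ is
\begin{equation*}
  3,\ 1,\ 4,\ 8,\ 1,\ 4,\ 8,\ \dots,
\end{equation*}
so $c_m$ is a quadratic non-residue exactly when $m\equiv1\pmod3$ and $m>1$. Let $n'$ be the part of $n$ prime to $3$. The number of divisors $m\equiv1\pmod3$ of $n$ is $2^{\omega(n')}$ or $2^{\omega(n')-1}$, which is even because $\omega(n')\ge2$. One of these divisors is $1$, so $b_n(0)=\prod_{m\mid n}c_m^{\mu(n/m)}$ is a non-residue modulo $11$.

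Since $b_n(0)$ is positive, it has odd valuation at some prime $p$. By Lemma~\ref{mobius}, $p$ is a primitive divisor of $c_n$ and $v_p(c_n)$ is odd. We have $p\neq2$, because $c_2=12$. Every iterate of $x^2+3$ is Eisenstein at $3$, so Lemma~\ref{criterion} applies with $w=0$.
\end{proof}

We end by explaining where our method stops. For a level $n$, the number $t$ of variables in Section~\ref{sec-products} can be as large as $2^{\omega(n)+1}$. Condition \eqref{many} then forces the depth $j$ of the descent to grow with $\omega(n)$. The field $K$ and the finite set of classes in Step 3 of that section grow with $j$, and a very sparse sequence of non-maximal levels need not contain two members in the same class.

Condition \eqref{many} cannot simply be dropped from Theorem~\ref{radicals}. For $f=2x^2+8x+5$ over $\Q$, we have
\begin{equation*}
  (f(x)+1)(f(x)+3)=4(x+2)^2(x+1)(x+3),
\end{equation*}
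so $(c_n+1)(c_n+3)$ is three times a square for every $n$. Here $V$ consists of the real place, and the series
\begin{equation*}
  \left(\frac{(1+z_2)(1+3z_2)}{(1+z_1)(1+3z_1)}\right)^{1/2}
\end{equation*}
takes a rational value at $(1/c_{m_1},1/c_{m_2})$ for all $m_1,m_2\ge1$. Thus the conclusion of Theorem~\ref{radicals} fails for $\ell=2$, $s=1$ and $t=2$.

\end{document}
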